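\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\per}{\operatorname{per}}

\title{A short proof of exponential anticoncentration of the permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $n\times n$ matrix with independent real entries, none of which takes any particular value with probability more than $p<1$. Hunter, Kwan and Sauermann proved that $\sup_z\Pr[\per(A)=z]\le\exp(-c_pn)$ for some $c_p>0$. We give a short, self-contained proof of their theorem, by comparing $A$ with a matrix in which a constant proportion of the rows are Gaussian. The argument applies equally to the determinant.
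\end{abstract}

\maketitle

\section{Introduction}

The \emph{permanent} of an $n\times n$ matrix $A=(a_{ij})$ is the signless analogue of its determinant:
\[
\per(A)=\sum_{\pi\in S_n}\prod_{i=1}^n a_{i\pi(i)}.
\]
A basic question about either quantity is how likely it is to vanish when the entries are independent uniform signs. For the determinant, Koml\'os~\cite{Kom67} showed that this probability tends to zero, Kahn, Koml\'os and Szemer\'edi~\cite{KKS95} showed that it does so exponentially fast, and Tikhomirov~\cite{Tik20} found the correct rate $(1/2+o(1))^n$. For the permanent, Tao and Vu~\cite{TV09} obtained a bound of the form $n^{-c}$, and the first exponential bound was proved in 2025 by Hunter, Kwan and Sauermann~\cite{HKS}.

In this paper we give a much shorter proof of the latter result. It comes with explicit constants.

\begin{theorem}\label{thm:signs}
If $A$ is uniformly distributed on $\{-1,1\}^{n\times n}$, then $\Pr[\per(A)=z]\le 11\cdot 0.997^n$ for all $z\in\R$.
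\end{theorem}

\subsection{General entry distributions}

As in \cite{HKS}, let $Q[\xi]=\sup_z\Pr[\xi=z]$ denote the mass of the largest atom of a real random variable $\xi$. We prove the main theorem of that paper in its full generality.

\begin{theorem}[{\cite[Theorem~1.2]{HKS}}]\label{thm:main}
Let $0<p<1$. There is a constant $c_p>0$ such that, for every $n\ge1$ and every random matrix $A\in\R^{n\times n}$ whose entries $a_{ij}$ are independent and satisfy $Q[a_{ij}]\le p$, we have
\[
Q[\per(A)]\le\exp(-c_pn).
\]
\end{theorem}

Like the original proof, ours is insensitive to the signs that distinguish the determinant from the permanent. It therefore also gives a short proof that the singularity probability is exponentially small, which in this generality is a result of Bourgain, Vu and Wood~\cite{BVW10}.

\subsection{Proof ideas}

Once all rows but one are fixed, the permanent is a linear form in the remaining row. It is well known that a linear form in independent random variables becomes more concentrated when the variables are symmetrised and made ``lazy'', that is, set to zero most of the time. This idea goes back to Hal\'asz~\cite{Hal77}, and exchanging rows for lazy rows is central to the work on determinants in \cite{KKS95,TV06,BVW10}. Hunter, Kwan and Sauermann brought it to the permanent. From a theorem of Kesten~\cite{Kes69} they derive a ``relative anticoncentration inequality'', which gains a large constant factor for linear forms with many nonzero coefficients. They then keep track of the proportion of nonzero minors of each size, and prove a recursive bound for matrices with both fixed and random rows.

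We ask only for a factor $1-\delta$, with $\delta>0$ small. This much can be gained for \emph{every} nonzero linear form, by an elementary argument (Lemma~\ref{lem:relative}). Rather than accumulating these factors, we give each one up at once: with probability $\delta$, we use a \emph{Gaussian} row instead of the lazy one. The resulting comparison has no gain, but it is valid for all linear forms, including the zero form. We may therefore apply it to every row in turn without knowing anything about the minors. This is the main new step. It produces a matrix with about $\delta n$ Gaussian rows, and for such a matrix the most basic row-exposure argument already gives an exponential bound (Lemma~\ref{lem:exposure}).

\subsection{Further directions}

Vu~\cite{Vu21} conjectured that the permanent of a random sign matrix vanishes with super-exponentially small probability. Our comparison cannot show this, because a lazy row is identically zero with probability at least $(5/6)^n$. We also do not address the typical size of the permanent. For recent progress on that question, see Chen~\cite{Che26} for sign matrices and Koehler and Leung~\cite{KL26} for Gaussian matrices.

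\subsection{Notation}

We write $\varphi_\xi(t)=\E e^{\mathrm{i}t\xi}$ for the characteristic function of $\xi$. A \emph{Gaussian row} is a vector of independent standard normal entries; all that matters is that these entries have no atoms. Note that $Q[\xi+\eta]\le Q[\xi]$ for independent $\xi$ and $\eta$, as one sees by conditioning on $\eta$.

\section{A replacement argument}

For the rest of the paper, fix $0<p<1$ and set
\[
q=\frac{5+p}{6}<1,\qquad \delta=\frac{1-q^2}{4}>0.
\]

\begin{definition}\label{def:lazy}
The \emph{lazy version} of a random variable $\xi$ is $\xi^*=\beta(\xi-\xi')$, where $\xi'$ is a copy of $\xi$, where $\beta\sim\operatorname{Bernoulli}(1/6)$, and where $\xi,\xi',\beta$ are independent. If $X=(\xi_1,\dots,\xi_n)$ has independent entries, then $X^*=(\xi_1^*,\dots,\xi_n^*)$ denotes a vector of independent lazy versions of these entries.
\end{definition}

The distribution of $\xi^*$ is symmetric about zero. If $Q[\xi]\le p$, then $Q[\xi^*]\le\frac56+\frac16Q[\xi-\xi']\le q$. We need two lemmas, which are proved in Sections~\ref{sec:relative} and~\ref{sec:exposure}.

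\begin{lemma}\label{lem:relative}
Let $X=(\xi_1,\dots,\xi_n)$ have independent entries, with $Q[\xi_j]\le p$ for all $j$. Then for every nonzero $a\in\R^n$,
\[
Q[a\cdot X]\le(1-\delta)\,\Pr[a\cdot X^*=0].
\]
\end{lemma}

\begin{lemma}\label{lem:exposure}
Let $B=(b_{ij})\in\R^{n\times n}$ have independent entries, with $Q[b_{ij}]\le q$ for all $i,j$. If $d$ of its rows are Gaussian, then
\[
\Pr[\per(B)=0]\le1-\prod_{s=d+1}^n(1-q^s)\le\frac{q^{d+1}}{1-q}.
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:signs} and~\ref{thm:main} given Lemmas~\ref{lem:relative} and~\ref{lem:exposure}]
Let $X_1,\dots,X_n$ be the rows of $A$. Generate new rows $Y_1,\dots,Y_n$, independently of each other and of $A$, as follows: with probability $\delta$ let $Y_i$ be a Gaussian row, and otherwise sample it from the distribution of $X_i^*$. Then
\begin{equation}\label{eq:one-row}
Q[a\cdot X_i]\le\Pr[a\cdot Y_i=0]\qquad\text{for all }a\in\R^n.
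\end{equation}
Indeed, for $a=0$ the right-hand side is $1$. For $a\ne0$ it is $(1-\delta)\Pr[a\cdot X_i^*=0]$, and Lemma~\ref{lem:relative} applies.

Let $B_i$ be the matrix with rows $Y_1,\dots,Y_i,X_{i+1},\dots,X_n$, so that $B_0=A$. The matrices $B_{i-1}$ and $B_i$ differ only in row $i$. If we condition on the other rows, their permanents become $a\cdot X_i$ and $a\cdot Y_i$ for the same fixed vector $a$. Applying \eqref{eq:one-row} and averaging, we get $\Pr[\per(B_{i-1})=z]\le\Pr[\per(B_i)=0]$ for every $z\in\R$. Hence
\[
Q[\per(A)]\le\Pr[\per(B_1)=0]\le\dots\le\Pr[\per(B_n)=0].
\]

The number $D$ of rows of $B_n$ that were chosen to be Gaussian has distribution $\operatorname{Binomial}(n,\delta)$. Conditionally on which rows these are, $B_n$ satisfies the assumptions of Lemma~\ref{lem:exposure} with $d=D$. Writing $\gamma=\delta(1-q)>0$, we conclude that
\begin{equation}\label{eq:explicit}
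Q[\per(A)]\le\frac{\E[q^{D+1}]}{1-q}=\frac{q}{1-q}\,(1-\gamma)^n.
\end{equation}
For $p=1/2$ we have $q=11/12$ and $\gamma=23/6912>0.003$, which gives Theorem~\ref{thm:signs}.

For Theorem~\ref{thm:main} it remains to absorb the constant factor. By \eqref{eq:explicit}, there is $N\ge1$ depending only on $p$ such that $Q[\per(A)]\le\exp(-\gamma n/2)$ whenever $n\ge N$. For $n<N$, we use the first inequality of Lemma~\ref{lem:exposure} instead, to get $Q[\per(A)]\le\tau:=1-\prod_{s\ge1}(1-q^s)$. Here $\tau<1$ because $\sum_sq^s$ converges, so we can take $c_p=\min\{\gamma/2,\,N^{-1}\log(1/\tau)\}$.
\end{proof}

\section{Proof of the relative anticoncentration inequality}\label{sec:relative}

In this section we prove Lemma~\ref{lem:relative}. We begin with a standard fact.

\begin{fact}\label{fact:fourier}
If $S$ and $W$ are real random variables with $|\varphi_S(t)|\le\varphi_W(t)$ for all $t\in\R$, then $Q[S]\le\Pr[W=0]$.
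\end{fact}

\begin{proof}
The average $\frac1{2T}\int_{-T}^Te^{\mathrm{i}tx}\,dt$ has modulus at most $1$, and tends to $\mathbf 1_{x=0}$ as $T\to\infty$. So by Fubini's theorem and dominated convergence, for every $z\in\R$,
\[
\Pr[S=z]=\lim_{T\to\infty}\frac1{2T}\int_{-T}^Te^{-\mathrm{i}tz}\varphi_S(t)\,dt\le\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\varphi_W(t)\,dt=\Pr[W=0].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:relative}]
Let $U=a\cdot X^*$ and $\rho=\Pr[U=0]$. Some coefficient $a_j$ is nonzero, so $\rho\le Q[\xi_j^*]\le q$. For any random variable $\xi$, the AM--GM inequality gives
\[
\varphi_{\xi^*}(t)=\frac{5+|\varphi_\xi(t)|^2}{6}\ge|\varphi_\xi(t)|^{1/3}.
\]
Taking the product over the coordinates, we see that $\varphi_U\ge0$ and $|\varphi_{a\cdot X}|\le\varphi_U^3$. Let $U_1,U_2,U_3$ be independent copies of $U$. Two applications of Fact~\ref{fact:fourier} yield
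\[
Q[U]=\rho\qquad\text{and}\qquad Q[a\cdot X]\le\Pr[U_1+U_2+U_3=0].
\]

If $U_1+U_2+U_3=0$, then either all three terms are zero, or some are positive and some are not. In the second case there is an index $k$ with $U_k>0\ge U_{k+1}$, where indices are taken modulo $3$. As $U$ is symmetric, for each $k$ the event $U_k>0\ge U_{k+1}$ has probability $\frac{1-\rho}2\cdot\frac{1+\rho}2$. Given $U_k$ and $U_{k+1}$, the probability that the third term makes the sum zero is at most $Q[U]=\rho$. Therefore
\begin{equation}\label{eq:three}
\Pr[U_1+U_2+U_3=0]\le\rho^3+3\cdot\frac{1-\rho^2}{4}\cdot\rho=\frac{3+\rho^2}{4}\cdot\rho.
\end{equation}
Since $\rho\le q$ and $(3+q^2)/4=1-\delta$, this is at most $(1-\delta)\rho$.
\end{proof}

\begin{remark*}
The bound in \eqref{eq:three} is attained when $U$ is uniform on $\{-m,\dots,m\}$. For uniform distributions on finite sets of integers, the same bound appears in \cite[Theorem~2.4]{Cos23}, with a different proof.
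\end{remark*}

\section{Proof of the row-exposure bound}\label{sec:exposure}

Finally, we prove Lemma~\ref{lem:exposure} by growing a submatrix with nonzero permanent one row at a time. This argument is due to Tao and Vu~\cite{TV09}, and the case $d=0$ is contained in \cite[Proposition~2.3]{HKS}. Its last few steps are the ones most likely to fail, so we save the Gaussian rows for those.

\begin{proof}[Proof of Lemma~\ref{lem:exposure}]
Reorder the rows so that the last $d$ are Gaussian. Let $\mathcal E_k$ be the event that the first $k$ rows of $B$ contain a $k\times k$ submatrix with nonzero permanent. Thus $\mathcal E_0$ always holds (the empty matrix has permanent $1$), and $\mathcal E_n$ is the event that $\per(B)\ne0$.

Let $0\le k<n$, and condition on an outcome of the first $k$ rows satisfying $\mathcal E_k$. Choose a set $J$ of $k$ columns on which these rows have permanent $\alpha\ne0$, and condition also on the entries $b_{k+1,j}$ with $j\in J$. For each $j\notin J$, consider the submatrix formed by the first $k+1$ rows and the columns $J\cup\{j\}$. Expanding along its last row shows that its permanent is $\alpha b_{k+1,j}+r_j$, where $r_j$ is determined by the entries we have conditioned on. These $n-k$ permanents are conditionally independent. Each vanishes with probability at most $q$, and with probability zero if row $k+1$ is Gaussian, which is the case when $n-k\le d$. Hence
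\[
\Pr[\mathcal E_{k+1}]\ge
\begin{cases}
(1-q^{n-k})\,\Pr[\mathcal E_k]&\text{if }n-k>d,\\
\Pr[\mathcal E_k]&\text{if }n-k\le d.
\end{cases}
\]
Combining these inequalities for $k=0,\dots,n-1$, we obtain
\[
\Pr[\per(B)\ne0]\ge\prod_{s=d+1}^n(1-q^s)\ge1-\sum_{s>d}q^s=1-\frac{q^{d+1}}{1-q}.\qedhere
\]
\end{proof}

\end{document}
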